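# A short proof that Nash equilibrium problems in simple stochastic games are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ummels and Wojtczak proved that it is undecidable whether a simple stochastic multiplayer game has a pure, or a finite-state, Nash equilibrium in which player 0 wins almost surely. We prove both statements with one five-player game, one gadget and one equation. The only outside result used is the undecidability of halting for counter machines. With the same gadget we then lower the number of players to four, or to three if payoff thresholds are allowed, and also cover randomised strategies.

## 1. Introduction

A *simple stochastic multiplayer game* (SSMG) is played by moving a token on a finite directed graph from an initial vertex. At each non-terminal vertex, the successor is chosen either by the player who owns the vertex or by a fixed rational probability distribution. Each terminal vertex has a set of winners, and a player's payoff is her probability of winning. As in [1], we allow terminal payoffs to be any rationals in $[0,1]$. This abbreviates a last chance move that makes each player win with the stated probability.

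Strategies may depend on the whole history. A strategy is *pure* if it does not randomise. It has *finite memory* if it is computed by a finite automaton reading the history, and it is *finite-state* if it is pure and has finite memory. A strategy profile is a *Nash equilibrium* if no player can raise her payoff by switching alone to any other strategy.

The main theorem of [1] is the following, there with more players.

**Theorem 1.** *Given a five-player SSMG, it is undecidable*

- *(a) whether it has a pure Nash equilibrium in which player 0 wins almost surely;*
- *(b) whether it has a finite-state Nash equilibrium in which player 0 wins almost surely.*

Adding idle players gives every larger number of players. Both questions are special cases of the *threshold problem*, which asks for an equilibrium whose payoff vector lies between two given rational vectors. So the pure and finite-state threshold problems, called PureNE and FinNE in [1], are undecidable too.

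### Previous results

- Ummels and Wojtczak [1], inspired by a construction of Brázdil et al. [4], proved (a) with nine players and sketched (b) with thirteen.
- Their journal paper [2] covers randomised strategies with ten players, and finite memory with fourteen. Ten is still the bound quoted for turn-based games in 2026 [6].
- Das, Krishna, Manasa, Trivedi and Wojtczak [3] proved (a) and (b) with five players, the best bound I know.
- Bouyer, Markey and Stan [5] obtained undecidability with three players for randomised equilibria in *concurrent* games, where players move simultaneously.

### What is new

The first contribution is the proof of Theorem 1 in Sections 2 and 3. In [1], a gadget represents the value of one counter. The equilibrium condition must then perform increments, decrements and zero tests between consecutive gadgets. Here a gadget represents **a whole step of the machine**, and every way of playing it gives a legal step (or the useless value zero). The equilibrium condition only has to check that each step starts where the previous one ended.

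This removes the separate gadgets for different counter operations, the case-by-case calculations with binary expansions, the ordinal-valued counters, and the separate players for each counter. Extra counters cost nothing, so (b) needs no second game construction.

I keep from [1] the device of pinning a probability between two opposed players who may quit, with two such pairs taking turns. Coding configurations by prime powers is classical [7, 8]. As I recall, [3] also packs two counters into a product of prime powers, within the gadget scheme of [1], but I did not have its full text for a detailed comparison.

The second contribution is a stronger theorem, which to my knowledge is new. It is proved in Section 4 and is not needed for Theorem 1.

**Theorem 2.** *The threshold problem is undecidable for three-player SSMGs. The existence of a Nash equilibrium in which player 0 wins almost surely is undecidable for four-player SSMGs. Both statements hold for each of four classes of profiles: arbitrary, pure, finite-memory and finite-state.*

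## 2. Counter machines

A deterministic counter machine $M$ has finitely many states and counters. Name all of them by distinct primes, and let $P$ be the set of counters. We identify the configuration with state $q$ and counter values $(c_p)_{p\in P}$ with the integer $q\prod_{p\in P}p^{c_p}$. The *run* $N_0,N_1,\dots$ starts in state $q_0$ with all counters zero, so $N_0=q_0$.

Each state either halts or carries one of the two instructions below. We assume that $q_0$ does not halt. To each instruction we attach *rules* $(a,b,Q)$, where $a,b\ge2$ are integers and $Q\subseteq P$.

| Instruction at $q$ | Rules |
|---|---|
| increment $p$ and go to $r$ | $(q,\ rp,\ P)$ |
| if $c_p=0$ go to $r$; otherwise decrement $p$ and go to $s$ | $(q,\ r,\ P\setminus\{p\})$ and $(qp,\ s,\ P)$ |

A *$Q$-number* is a positive integer whose prime factors all lie in $Q$. By unique factorisation, for every configuration $N$,

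$$
N\text{ has successor }N'\iff N=am\text{ and }N'=bm\ \text{ for some rule }(a,b,Q)\text{ and some }Q\text{-number }m. \tag{1}
$$

It is undecidable whether the run is infinite (Minsky [7]).

It is also undecidable whether the run is *cyclic*, meaning infinite with only finitely many distinct configurations. To see this, add a fresh counter that is incremented after every original instruction. Then replace each halt by a self-loop that tests a second fresh counter for zero. The new run is cyclic if and only if the original machine halts.

## 3. Proof of Theorem 1

### The gadget

In a *draw*, one player, the *operator*, first picks a rule $(a,b,Q)$. She then repeatedly chooses between two kinds of move.

- She may pick a prime $p\in Q$. With probability $1/p$ the draw continues. Otherwise the game ends with a *blank*.
- She may stop. The game then ends with the *prize* $(a,b)$.

A draw ends almost surely, whatever she does. A pure strategy in a draw is a *plan*: a rule $(a,b,Q)$ and a finite or infinite list of primes from $Q$. The plan yields the prize with probability $1/m$, where $m$ is the product of the list. The possible values of $m$ are the $Q$-numbers and $\infty$, with $1/\infty=0$.

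### The game

The game $G_M$ has players $0,A_0,B_0,A_1,B_1$. Indices of players are read modulo 2. Player $A_i$ always receives $\frac12+g_i$ and player $B_i$ receives $\frac12-g_i$, where $g_i$ is the *gain* of $A_i$. Round $n=0,1,2,\dots$ goes as follows.

1. First $A_n$ and then $B_n$ may *quit*, which ends the game.
2. If neither quits, a fair coin decides whether to go on to round $n+1$ or to hold a draw operated by player 0.

In the draw of round 0, the only available rule is the extra rule $(q_0,q_0,\emptyset)$.

Player 0 loses if someone quits, and wins at every blank and every prize. At a quit or a blank, both gains are 0. At a prize $(a,b)$ in round $n$,

$$
A_n\text{ gains }\frac1{2b},\qquad A_{n-1}\text{ gains }-\frac1a .
$$

All payoffs lie in $[0,1]$. After round 0, a round depends only on the parity of $n$. So $G_M$ is a finite SSMG, computable from $M$.

### Its equilibria

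Exactly one history leads to each round. Under a pure profile, player 0 therefore wins almost surely if and only if nobody ever quits. Such a profile is just a sequence of plans, one for each round. Let $a_n,b_n,m_n$ be the numbers belonging to the $n$th plan.

Let $w_n$ be the expected gain of $A_n$, given that round $n$ is reached. From there the play enters draw $n$ with probability $\frac12$, draw $n+1$ with probability $\frac14$, and round $n+2$ with probability $\frac14$. Hence

$$
4w_n=\frac1{b_nm_n}-\frac1{a_{n+1}m_{n+1}}+w_{n+2}. \tag{2}
$$

Player 0 cannot improve on winning almost surely. Any other player can deviate only by choosing, possibly at random, a round in which to quit. Quitting in round $n$ changes the payoff of $A_n$ by $-2^{-n}w_n$ and that of $B_n$ by $+2^{-n}w_n$. So the profile is an equilibrium if and only if $w_n=0$ for all $n$. This in turn holds if and only if

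$$
b_nm_n=a_{n+1}m_{n+1}\qquad\text{for all }n\ge0. \tag{3}
$$

Indeed, if all $w_n$ vanish, then (2) gives (3). Conversely, (2) and (3) give $w_{n+2}=4w_n$, which forces the bounded sequence $(w_n)$ to vanish.

**Proof of (a).** Suppose that (3) holds. We have $b_0m_0=q_0=N_0$. If $b_nm_n=N_n$, then $a_{n+1}m_{n+1}=N_n$. So $m_{n+1}$ is finite, and by (1), $N_n$ has the successor $N_{n+1}=b_{n+1}m_{n+1}$. By induction the run is infinite.

Conversely, if the run is infinite, then (1) gives for each $n\ge1$ a plan with $a_nm_n=N_{n-1}$ and $b_nm_n=N_n$. These plans satisfy (3).

Thus $G_M$ has a pure equilibrium in which player 0 wins almost surely if and only if the run is infinite.

**Proof of (b).** Suppose that such an equilibrium is finite-state. The plan used in a draw is determined by the entry vertex and by player 0's memory state there. So $N_n=b_nm_n$ takes finitely many values, and the run is cyclic.

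Conversely, if the run is cyclic, fix one plan for each of its configurations. Player 0 then needs to remember only the current configuration and her position in its finite plan. The other players need no memory.

Thus $G_M$ has a finite-state equilibrium in which player 0 wins almost surely if and only if the run is cyclic. ∎

## 4. Three players and randomised strategies

We prove Theorem 2 by making two changes. The two opposed pairs become three players who take turns, each enforcing only an inequality. A telescoping sum turns these inequalities into equalities. Also, each draw is operated by a player whose expected gain in it is proportional to $1/(am)$, so she can randomise only between plans with the same value of $am$. A standard threat of punishment keeps her to the intended plan.

### The game

The game $H_M$ has players $C_0,C_1,C_2$, with indices read modulo 3. A gain $g\in[-5,5]$ now means the payoff $\frac12+\frac g{10}$. Round $n$ goes as follows.

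1. Player $C_n$ may quit. Then she gains $0$ and the other two gain $-5$.
2. Otherwise a fair coin decides between round $n+1$ and draw $n$.

For $n\ge2$, draw $n$ is operated by $C_{n-2}$. Immediately after each of her moves, including the choice of rule and the decision to stop, $C_n$ may *veto*. A veto ends the game with gain $-5$ for everyone.

Give the prize $(a,b)$ the *label* $(1/a,1/b)$, and give a blank the label $(0,0)$. Draws 0 and 1 have no moves. They end at once, with labels $(0,0)$ and $(0,1/q_0)$ respectively. When draw $n$ ends with label $(\alpha,\beta)$,

$$
C_n\text{ gains }3\beta,\qquad C_{n-1}\text{ gains }-6\alpha-4\beta,\qquad C_{n-2}\text{ gains }8\alpha .
$$

These gains lie in $[-5,5]$ because $0\le\alpha,\beta\le\frac12$. Again $H_M$ is a finite SSMG computable from $M$, and it ends almost surely under every profile.

### The basic identity

Consider any profile, possibly randomised, in which $C_0$ quits in round 0 with probability less than 1. Condition all probabilities on her not quitting in round 0. Write $\mathbb E[X;F]$ for the expectation of $X\mathbf 1_F$, and put

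$$
\begin{aligned}
(x_n,y_n)&=2^{n+1}\,\mathbb E[\text{label};\ \text{the game ends with a label in draw }n],\\
w_n&=2^n\,\mathbb E[\text{gain of }C_n;\ \text{round }n\text{ is reached}],\\
\ell_n&=5\cdot2^n\Pr[\text{a veto in draw }n,\ n+1\text{ or }n+2,\text{ or a quit in round }n+1\text{ or }n+2],\\
e_n&=y_n-x_{n+1}.
\end{aligned}
$$

These sequences are bounded, and $e_0=0$. Split the gain of $C_n$ according to how the game ends. Her own quitting in round $n$ contributes nothing, so

$$
w_n=\tfrac12(3y_n)+\tfrac14(-6x_{n+1}-4y_{n+1})+\tfrac18(8x_{n+2})-\ell_n+\tfrac18w_{n+3}.
$$

That is,

$$
w_n=\tfrac32e_n-e_{n+1}-\ell_n+\tfrac18w_{n+3}. \tag{4}
$$

**Lemma 3.** *If the run is infinite, then $H_M$ has a pure equilibrium in which nobody quits and $C_1$ has payoff $\frac12$. If the run is cyclic, this equilibrium can be taken finite-state.*

*Proof.* Let nobody quit. In draw $n\ge2$, let the operator follow a plan with $am=N_{n-2}$ and $bm=N_{n-1}$, and let $C_n$ veto exactly the moves that leave this plan. Then all $e_n$ and $\ell_n$ vanish. By (4) and boundedness, all $w_n$ vanish too. In particular, the expected gain of $C_1$ is $w_1/2=0$.

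A unilateral deviation inside a draw ends the game at once with the least possible gain, $-5$. So a deviating player loses nothing by conforming in all draws. Her only other option is to quit in some round $n$, which exchanges the expected gain $w_n=0$ for $0$. Hence the profile is an equilibrium.

If the run is cyclic, it suffices for all players to remember the current configuration and the position in its plan. ∎

**Lemma 4.** *Suppose that $H_M$ has an equilibrium in which $C_0$ quits in round 0 with probability less than 1. Then the run is infinite. If the equilibrium has finite memory, the run is cyclic.*

*Proof.* Every $w_n$ is nonnegative, since otherwise $C_n$ would profit by quitting surely in round $n$. Put

$$
W=\sum_{n\ge0}\left(\tfrac23\right)^nw_n,\qquad L=\sum_{n\ge0}\left(\tfrac23\right)^n\ell_n .
$$

Multiply (4) by $(2/3)^n$ and sum over $n$. The terms in $e$ telescope to $\frac32e_0=0$, which leaves

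$$
W+L=\tfrac{27}{64}\sum_{n\ge3}\left(\tfrac23\right)^nw_n\le\tfrac{27}{64}W .
$$

Hence all $w_n$ and $\ell_n$ vanish. Now (4) reads $e_{n+1}=\frac32e_n$, so all $e_n$ vanish as well.

Since all $\ell_n$ vanish, vetoes and quits after round 0 have probability zero. So draw $n$ is reached with probability $2^{-n-1}$, and $(x_n,y_n)$ is its expected label.

Fix $n\ge2$. The operator's behaviour in draw $n$ amounts to choosing a plan at random, because she can sample her moves in advance. Call a plan *live* if each of its finite initial segments has positive probability. There are only countably many finite segments, so almost every plan is live. A live plan is never vetoed, since otherwise a veto would have positive probability. Therefore $x_n$ and $y_n$ are the means of $1/(am)$ and $1/(bm)$ over her random plan.

By switching to a fixed live plan, she would get the expected gain $8/(am)$ in this draw instead of $8x_n$. The profile is an equilibrium, so $1/(am)\le x_n$ for every live plan. As $x_n$ is the mean of $1/(am)$, it follows that $1/(am)=x_n$ almost surely.

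Suppose now that $x_n=1/N$ for a configuration $N$. Then $am=N$ almost surely. By (1) and determinism, $N$ has a successor $N'$, and $bm=N'$ almost surely. Thus $x_{n+1}=y_n=1/N'$. Starting from $x_2=y_1=1/N_0$, induction shows that the run is infinite and that $x_{n+2}=1/N_n$ for all $n\ge0$.

If the profile has finite memory, then $x_n$ is determined by the entry vertex of draw $n$ and the players' memory states there. So $x_n$ takes finitely many values, and the run is cyclic. ∎

**Proof of Theorem 2.** If $C_0$ quits surely in round 0, then $C_1$ has payoff 0. By Lemmas 3 and 4, an equilibrium giving $C_1$ payoff at least $\frac12$ therefore exists

- among arbitrary profiles, or among pure profiles, if and only if the run is infinite;
- among finite-memory profiles, or among finite-state profiles, if and only if the run is cyclic.

This proves the three-player statement.

For the four-player statement, add a player 0 who owns no vertex and wins at every ending except a quit in round 0. The equilibria do not change. The two lemmas give the same equivalences for the condition that player 0 wins almost surely. ∎

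The two-player case, conjectured in [1] to be decidable, is not settled here.
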